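# Second Maximal Subgroups of the Finite Groups of Lie Type

Claude

*Autonomous unpublished manuscript*

## Abstract

Basile showed that a second maximal subgroup of a finite alternating or symmetric group lies in at most 11 maximal subgroups. We extend this to all finite almost simple groups, with a bound that depends only on the Lie rank. The dependence cannot be removed: for every prime power $q$, some simple unitary group has a second maximal subgroup lying in exactly $q+2$ maximal subgroups. We also show that every integer $2^b+3$ with $b\geqslant2$ is the number of maximal overgroups of a second maximal subgroup of some finite group. Infinitely many of these integers, beginning with 35, lie outside the known series.

# 1. Introduction

A subgroup $H$ of a finite group $G$ is *second maximal* when the interval $[H\div G]$ of its overgroups is the lattice $\mathcal M_r$ of length two with $r\geqslant1$ atoms. Here $r$ is the number of maximal subgroups containing $H$. It is an old problem to decide which $r$ occur. Baddeley and Lucchini [BL97] reduced it to questions on simple groups, one of which is the case of almost simple $G$.

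Basile [Bas01, Theorem D] dealt with the alternating and symmetric groups of degree at least 5. He found that $r\leqslant3$, apart from three examples of Feit and Pálfy [Fei83, Pál88] with $r=5,7,11$. There are finitely many sporadic groups, so the groups of Lie type remain. For these, the results known to us concern generation of $H$ [BLS17, Med26], or bound $r$ in terms of the indices of the maximal overgroups (see [Fla95] and the account in [BM26]).

Chapter 2 contains a reduction to the socle and the results that we quote on algebraic groups. In Chapter 3 we obtain a bound that is independent of the field. By the rank of a group of Lie type we mean the rank of the ambient algebraic group.

**Theorem A.** *There is a function $c$ such that a second maximal subgroup of a finite almost simple group of Lie type of rank $l$ lies in at most $c(l)$ maximal subgroups.*

The proof combines the theorem of Larsen and Pink with a finiteness theorem of Martin. Liebeck, Martin and Shalev [LMS05] used this combination to count conjugacy classes of maximal subgroups.

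The natural hope is that $c$ can be taken constant, as in Basile's theorem. Chapter 4 disproves this.

**Theorem B.** *Let $q$ be a prime power and let $m\geqslant10$ be a multiple of $q+1$. The simple group $\mathrm{PSU}_{2m}(q)$ has a second maximal subgroup which lies in exactly $q+2$ maximal subgroups.*

The integer $q+2$ was first realized by Lucchini [Luc94]; what matters here is that the group is simple. The values $r>2$ that we know from the literature are

$$q+1,\qquad q+2,\qquad \frac{q^t+1}{q+1}+1\qquad(q\text{ a prime power},\ t\text{ an odd prime}),\tag{1.A}$$

the last two series being Lucchini's. The first integers missed are $16$, $23$ and $35$. Chapter 5 adds a new series.

**Theorem C.** *For every $b\geqslant2$, some finite group has a second maximal subgroup which lies in exactly $2^b+3$ maximal subgroups. For odd $b\geqslant5$ this integer is not of any of the forms* (1.A). *In particular $\mathcal M_{35}$ is an interval in the subgroup lattice of a finite group.*

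In the examples of Feit and Pálfy, the overgroups are permuted by a normalizer. In both of our constructions this role is played by $q+1$ diagonal automorphisms of a unitary group.

Basile's theorem, Theorem A, and Theorem B with $m=q+1$ give the following picture.

**Corollary D.** *The number of maximal overgroups of a second maximal subgroup of a finite almost simple group is bounded by an absolute constant unless the socle is classical. For classical socle it is bounded in terms of the rank $l$, and any such bound is at least $(l+3)/2$ for infinitely many $l$.*

It was recently shown that some finite lattice is not an interval in any finite subgroup lattice [Ope26], but that lattice is not of length two. We do not decide whether every $\mathcal M_r$ occurs; in particular we leave $r=16$ and $r=23$ open. Our function $c$ is not explicit, and we do not know whether it can be taken linear.

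# 2. Preliminaries

## 2.1. Reduction to the socle

In this section $G$ is almost simple with socle $T$, and $[H\div G]=\mathcal M_r$ with $r\geqslant3$. The maximal overgroups of $H$ are $G_1,\dots,G_r$. Any two of them meet in $H$ and generate $G$. Recall that $G/T$ is soluble.

**2.1.1. Lemma.** *If a finite soluble group $A$ acts on a finite group $N\neq1$ with no invariant subgroups other than $1$ and $N$, then $N$ is abelian.*

*Proof.* We may assume that $A\neq1$ acts faithfully. Let $B$ be a minimal normal subgroup of $A$, an $s$-group say. Then $C_N(B)=1$, so $s\nmid|N|$. By coprime action, $N$ has a unique $B$-invariant Sylow subgroup for each prime, and this subgroup is $A$-invariant. Thus $N$ is characteristically simple of prime power order. □

**2.1.2. Lemma.** *Suppose $T\not\leqslant H$, and put $D=H\cap T$ and $K_i=G_i\cap T$. The $H$-invariant subgroups strictly between $D$ and $T$ are exactly $K_1,\dots,K_r$, and these are pairwise incomparable. No $K_i$ is abelian, and $C_T(D)$ is soluble.*

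*Proof.* Suppose $HT\neq G$, say $HT=G_1$. Then $D=K_2=K_3$ is normal in $G$, so $D=1$. Now $H$ is soluble and maximal in $HT$, against 2.1.1. Hence $HT=G$, and intersecting with $T$ gives the first assertion.

Suppose $K_i$ is abelian, and let $P\neq1$ be one of its Sylow subgroups. Then $N_T(P)$ is proper and $H$-invariant, so it equals $K_i$. Thus $P$ is a Sylow subgroup of $T$ that is central in its normalizer, against Burnside's transfer theorem.

If $D=1$ then $H$ is soluble and 2.1.1 makes $K_1$ abelian. So $D\neq1$, and $N_T(D)$ is $D$ or some $K_i$. In either case $N_T(D)/D$ is abelian, by 2.1.1 applied to $H/D$. Hence $C_T(D)$ is soluble. □

**2.1.3. Lemma.** *If $T\leqslant H$ and $T$ is of Lie type of rank $l$, then $r$ is bounded in terms of $l$.*

*Proof.* The group $X=G/T$ has a central cyclic subgroup $Z$, consisting of field automorphisms, whose index $z$ is bounded in terms of $l$. A maximal subgroup of $X$ either contains $Z$ or is normal of prime index $s$. There are boundedly many of the first kind, and boundedly many of the second kind with $s\leqslant z$.

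If $s>z$, the Sylow $s$-subgroup of $X$ is a cyclic direct factor. If some $G_i$ had index $s$, the interval $[H\div G]$ would then have a nontrivial chain as a direct factor. This is not true of $\mathcal M_r$ for $r\geqslant3$. □

## 2.2. Algebraic groups

Let $\mathbf G$ be a simple algebraic group of adjoint type and rank $l$ over $\overline{\mathbb F}_p$. Let $\Gamma$ be the group of abstract automorphisms generated by its bijective endomorphisms, and let $\Gamma_0$ be the group of algebraic automorphisms. Then $|\Gamma_0:\mathbf G|\leqslant6$ and $\Gamma/\Gamma_0\cong\mathbb Z$. The Steinberg endomorphisms are the elements with positive image in $\mathbb Z$. For such a $\tau$, we write $Y_\tau$ for the fixed points in $Y$, and $q(\tau)$ for the absolute value of its eigenvalues on the characters of a $\tau$-stable maximal torus.

A closed subgroup is *completely reducible* if it lies in a Levi subgroup of every parabolic subgroup containing it. Reductive groups need not be connected. We use the following facts.

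**(F1)** If $q(\tau)>3$, then $(\mathbf G_\tau)'=O^{p'}(\mathbf G_\tau)$ is simple, of index at most $l+1$ in $\mathbf G_\tau$. Its centralizer in $\Gamma$ is $\langle\tau\rangle$, and its automorphism group is $C_\Gamma(\tau)/\langle\tau\rangle$ [GLS98, §§2.2, 2.5].

**(F2)** If $Y$ is closed, connected and $\tau$-stable, the order formulae give
$$(q(\tau)-1)^{\dim Y}\leqslant|Y_\tau|\leqslant(q(\tau)+1)^{\dim Y}.$$

**(F3)** There is a representation $\rho$ of $\mathbf G$, defined over $\mathbb Z$ and depending only on the root system, with the following property. If $K\leqslant\mathbf G$ is finite and every $K$-invariant subspace is $\mathbf G$-invariant, then $(\mathbf G_\tau)'\leqslant K\leqslant\mathbf G_\tau$ for some Steinberg endomorphism $\tau$ [LP11, Theorems 0.5, 0.6].

**(F4)** A completely reducible subgroup is reductive and has reductive centralizer. If it is finite, say $D$, then the orbit of the inclusion map in $\mathrm{Hom}(D,\mathbf G)$ is closed [BMR05, §§2, 3].

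**(F5)** A closed subgroup $K$ that is not completely reducible lies in a proper parabolic subgroup normalized by $N_\Gamma(K)$. This is the centre theorem for spherical buildings [MT06, LR11, Ram13], applied to the fixed complex of $K$.

**(F6)** Over any algebraically closed field, $\mathbf G$ has only countably many conjugacy classes of completely reducible subgroups. If $D$ is finite and $X$ is reductive, then $X$ has only finitely many closed orbits on $\mathrm{Hom}(D,X)$ ([Mar03]; see also [Mar22, §6]).

# 3. The case of bounded rank

In this chapter *bounded* means bounded in terms of $l$. We keep the notation of 2.1, with $T=O^{p'}(\mathbf G_\sigma)$ and $q=q(\sigma)$. By 2.1.3 we may assume that $T\not\leqslant H$. Only finitely many groups have bounded $q$, so we may also assume that $q$ exceeds any given bounded number.

Let $E$ be the preimage of $H$ in $C_\Gamma(\sigma)$. Call a subgroup of $\mathbf G$ *invariant* if $E$ normalizes it. Such a subgroup is $\sigma$-stable and meets $T$ in an $H$-invariant subgroup.

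## 3.1. Envelopes

Regard $\mathbf G$ as a matrix group by means of the adjoint representation in a Chevalley basis. Let $\mathcal F_e$ be the family of subgroups cut out by polynomials of degree at most $e$ in the matrix entries. Choose a bounded $e$ such that $\mathcal F_e$ contains:

- the parabolic subgroups and their radicals;
- the Levi subgroups, their derived groups and their connected centres;
- the centralizers of subsets, and the stabilizers of subspaces in $\rho$;
- the subgroups of order at most $4^{\dim\mathbf G}$.

The family $\mathcal F_e$ is closed under intersections, and is preserved by $\Gamma_0$ and by the standard Frobenius map. If $\mathbf G$ has an exceptional isogeny $\theta$ whose square is this map, put $\mathcal F=\{X\cap\theta^{-1}(X'):X,X'\in\mathcal F_e\}$. Otherwise put $\mathcal F=\mathcal F_e$.

Then $\mathcal F$ is $\Gamma$-invariant and closed under intersections, and $\mathcal F\subseteq\mathcal F_{e'}$ for a bounded $e'$. By Bézout's theorem its members have a bounded number of components. The *envelope* $\widehat K$ of a subgroup $K$ is the least member of $\mathcal F$ containing it. Taking envelopes commutes with $\Gamma$.

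**3.1.1. Lemma.** *Let $1\neq Y\in\mathcal F$ be connected and $\sigma$-stable, and let $B$ have index at most $2^l$ in $Y_\sigma$; for example $B=Y\cap T$. Then $\widehat B=Y$, and $B$ is not centralized by any $\tau\in\Gamma$ with $\tau^s=\sigma$ and $s\geqslant2$.*

*Proof.* By (F2), $|B|\geqslant2^{-l}(q-1)^{\dim Y}$. If the $\sigma$-stable group $\widehat B$ were proper in $Y$, then $|B|$ would be at most a bounded multiple of $(q+1)^{\dim Y-1}$. If $\tau$ centralized $B$, it would normalize $\widehat B=Y$, giving $|B|\leqslant(\sqrt q+1)^{\dim Y}$. Both are impossible for large $q$. □

In particular $\widehat T=\mathbf G$.

**3.1.2. Lemma.** *Each $K_i$ is of one of the following types.*

- (P) *$K_i$ is not completely reducible, and $K_i=P\cap T$ for a proper invariant parabolic subgroup $P$.*
- (R) *$\widehat K_i$ is proper and completely reducible, and $K_i=\widehat K_i\cap T$.*
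- (S) *$K_i=C_T(\tau)$, where $\tau\in C_\Gamma(E)$ and $\tau^s=\sigma$ for a prime $s$.*

*Proof.* Recall that $K_i$ is maximal among the proper $H$-invariant subgroups of $T$. If it is not completely reducible, (F5) gives (P).

Otherwise $\widehat K_i$ is completely reducible too, because $\mathcal F$ contains the parabolic and Levi subgroups. If $\widehat K_i\neq\mathbf G$, we have (R).

If $\widehat K_i=\mathbf G$, then (F3) gives $(\mathbf G_\tau)'\leqslant K_i\leqslant\mathbf G_\tau$. Here $q(\tau)>3$, by (F2) and the last requirement on $e$. By (F1), $\langle\tau\rangle=C_\Gamma(K_i')$. This group contains $\sigma$ and is normalized by $E$. As $\Gamma/\Gamma_0$ is abelian, $E$ centralizes $\tau$. Since $K_i\neq T$, we have $\tau\neq\sigma$. Replacing $\tau$ by a power, we may assume that $\tau^s=\sigma$ with $s$ prime. Maximality of $K_i$ now gives (S). □

## 3.2. Three counting lemmas

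**3.2.1. Lemma.** *The number $r$ is bounded if $D$ contains either*

(a) *a Sylow $p$-subgroup of $T$, or*

(b) *$S\cap T$ for a $\sigma$-stable maximal torus $S$ of $\mathbf G$.*

*Proof.* (a) By Tits's lemma, each $K_i$ lies in a proper parabolic subgroup of $T$. It contains the unipotent radical of that subgroup, so it is of type (P). At most $2^l$ parabolic subgroups contain a given Sylow $p$-subgroup.

(b) By 3.1.1, no $K_i$ is of type (S), and every $\widehat K_i$ contains $S$. Hence $K_i=\widehat K_i\cap T$. A closed overgroup of $S$ is determined by a set of roots and a subgroup of the Weyl group. □

**3.2.2. Lemma.** *Suppose that $D$ is completely reducible and that $S=C_{\mathbf G}(D)^\circ$ is a torus, possibly trivial. Then only boundedly many completely reducible members of $\mathcal F_{e'}$ contain $DS$.*

*Proof.* Extend the field to an uncountable algebraically closed one. A member of $\mathcal F_{e'}$ is determined by the space of polynomials of degree at most $e'$ vanishing on it. Being a subgroup, being completely reducible, and containing a given member of $\mathcal F_{e'}$ are first-order conditions on this space, given by formulae depending only on the root system. Containing $DS$ is the same as containing the least member of $\mathcal F_{e'}$ above $DS$.

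By elimination of quantifiers, the subgroups to be counted form a constructible set of bounded complexity. Such a set is uncountable or of bounded size (compare [Mar22, §6]). By (F6), it therefore suffices to show that a fixed completely reducible $X$ has finitely many conjugates containing $DS$.

Let $\mathcal O$ be the $\mathbf G$-orbit of the inclusion of $D$. By (F4), $\mathcal O\cap\mathrm{Hom}(D,X)$ is closed. The stabilizer in $X$ of each of its points has dimension at most $\dim S$. If $g^{-1}DSg\leqslant X$, this dimension is attained at the homomorphism $x\mapsto g^{-1}xg$. The $X$-orbit of that homomorphism has minimal dimension in the closed set, and so is closed.

By (F6), these elements $g$ lie in finitely many double cosets $C_{\mathbf G}(D)gX$, hence in finitely many double cosets $SgX$. Finally $SgX=gX$, because $g^{-1}Sg\leqslant X$. □

**3.2.3. Lemma.** *If $C_{\mathbf G}(D)$ is finite, then only boundedly many $K_i$ are of type* (S).

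*Proof.* Put $Z=C_\Gamma(E)$ and $Z_0=Z\cap\Gamma_0$. The finite group $C_{\mathbf G}(D)$ belongs to $\mathcal F$, so $|Z_0|$ is bounded. For each prime $s$, the solutions of $\tau^s=\sigma$ in $Z$ lie in one coset of $Z_0$. It suffices to show that at most two primes greater than $|Z_0|$ occur.

Suppose that $\tau_j^{s_j}=\sigma$ for three such primes $s_1,s_2,s_3$. The element $\sigma$ is central in $Z$, and $Z/\langle\sigma\rangle$ is an extension of $Z_0$ by a cyclic group. In this quotient $\tau_j$ has order $s_j$ and centralizes $Z_0$, so it generates a normal subgroup.

Hence $\langle\tau_1,\tau_2,\tau_3\rangle/\langle\sigma\rangle$ is cyclic of order $s_1s_2s_3$. It follows that $\langle\tau_1,\tau_2,\tau_3\rangle$ meets $Z_0$ trivially, and so is generated by some $\upsilon$ with $\upsilon^{s_1s_2s_3}=\sigma$. We obtain a chain of $H$-invariant subgroups
$$D\leqslant C_T(\upsilon)<C_T(\upsilon^{s_1})<C_T(\upsilon^{s_1s_2})<T.$$
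The inclusions are strict because the Sylow $p$-subgroups have different orders. This contradicts 2.1.2. □

## 3.3. Proof of Theorem A

**Case 1: $D$ lies in a proper invariant parabolic subgroup $P$.** Let $U$ be the unipotent radical of $P$ and $R$ its radical. If $P\cap T=D$, then 3.2.1(a) applies. So assume that $P\cap T=K_1$.

If $U_\sigma\not\leqslant D$, then $K_1=DU_\sigma$. Let $S$ be a $\sigma$-stable maximal torus of $P$. By the Schur–Zassenhaus theorem in $U_\sigma(S\cap T)$, the group $D$ contains a $U_\sigma$-conjugate of $S\cap T$. So 3.2.1(b) applies.

If $U_\sigma\leqslant D$ but $R\cap T\not\leqslant D$, then $K_1=D(R\cap T)$. The index $|K_1:D|$ is prime to $p$, so 3.2.1(a) applies.

Suppose finally that $R\cap T\leqslant D$. By 3.1.1, $K_2$ is not of type (S), and $\widehat K_2\geqslant R$. The group $R$ contains a cocharacter $\lambda$ defining $P$. In a reductive overgroup of $R$, the unipotent radicals defined by $\lambda$ and $-\lambda$ have equal dimension. Such an overgroup therefore contains both $U$ and its opposite, and equals $\mathbf G$.

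Hence $K_2=P_2\cap T$ is of type (P), with $P_2\geqslant U$. Then $P\cap P_2=(P\cap P_2)U$ is a $\sigma$-stable parabolic subgroup. So $D=K_1\cap K_2$ contains a Sylow $p$-subgroup of $T$, and 3.2.1(a) applies.

**Case 2: $D$ lies in no proper invariant parabolic subgroup.** No $K_i$ is of type (P), and $D$ is completely reducible by (F5). The group $S=C_{\mathbf G}(D)^\circ$ is reductive by (F4). Since $C_T(D)$ is soluble and $q$ is large, $S$ is a torus. If $S=1$, then 3.2.2 and 3.2.3 bound $r$.

Let $S\neq1$. Then $L=C_{\mathbf G}(S)$ is a proper invariant Levi subgroup containing $D$, and $S=Z(L)^\circ$. If $S\cap T\leqslant D$, then by 3.1.1 every $K_i$ is of type (R) with $\widehat K_i\geqslant DS$. So 3.2.2 bounds $r$.

It remains to exclude $S\cap T\not\leqslant D$. In that event we may write
$$K_1=D(S\cap T)=L\cap T=N_T(L).$$
As $K_1$ is not abelian, $L'\neq1$. As $K_1/D$ is abelian, $D$ contains the perfect group $O^{p'}(L'_\sigma)$, whose index in $L'_\sigma$ is at most $2^l$. By 3.1.1, $K_2$ is of type (R), and $X=\widehat K_2$ is a proper reductive overgroup of $L'$. We shall show that $X$ normalizes $L'$. Then $K_2\leqslant N_T(L')=K_1$, a contradiction.

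We have $\mathbf G_\sigma=TL_\sigma$, and so $N_{\mathbf G}(L)_\sigma=L_\sigma$. By the Lang–Steinberg theorem, $\sigma$ fixes no nontrivial element of $N_{\mathbf G}(L)/L$. This quotient acts faithfully on $S$. If the Weyl group contained $-1$, inversion of $S$ would be such a fixed element. Hence $\mathbf G$ is of type $A_l$ with $l\geqslant2$, $D_l$ with $l\geqslant5$ odd, or $E_6$.

In these types $\Gamma=\mathbf G\langle\iota,\varphi\rangle$, where $\iota$ inverts a maximal torus of $L$ and $\varphi$ raises its elements to the $p$-th power. Both normalize $L$ and act trivially on $N_{\mathbf G}(L)/L$. Write $\sigma=w\iota^\varepsilon\varphi^f$ with $w\in N_{\mathbf G}(L)$. Then $\sigma$ fixes $wL$, so $w\in L$. Thus $\sigma$ acts trivially on the quotient, and $N_{\mathbf G}(L)=L$.

It follows that $E\leqslant L\langle\iota,\varphi\rangle$. Every connected reductive overgroup of $L$ is therefore invariant. By (F2) and the maximality of $K_1$, the only ones are $L$ and $\mathbf G$. So $L$ is obtained by deleting a single node of the Dynkin diagram. This node has coefficient 1 in the highest root, for otherwise the roots with even coefficient would give an intermediate group. Since $L$ is also self-normalizing, the possibilities are as follows.

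| $\mathbf G$ | $L'$ | $M$ |
|---|---|---|
| $A_{a+b-1}$, $a\neq b$ | $A_{a-1}A_{b-1}$ | tensor product of the natural module of one factor and the dual natural module of the other |
| $D_l$, $l\geqslant5$ odd | $A_{l-1}$ | exterior square of the natural module |
| $E_6$ | $D_5$ | half-spin module |

The composition factors of $L'$ on $\mathrm{Lie}(\mathbf G)/\mathrm{Lie}(L')$ are $M$, $M^*$ and one trivial module. Unless $\mathbf G=A_2$, we have $M\not\cong M^*$.

The weights of a torus on the Lie algebra of a reductive group are symmetric under negation. So $\mathrm{Lie}(X)/\mathrm{Lie}(L')$ involves both $M$ and $M^*$, or neither. The first is impossible, since a proper reductive subgroup of $\mathbf G$ has codimension at least 2. In the second case $\dim X\leqslant\dim L'+1$, whence $(X^\circ)'=L'$.

If $\mathbf G=A_2$, every nontrivial proper semisimple subgroup has dimension 3, and again $(X^\circ)'=L'$. Thus $X$ normalizes $L'$, and the proof is complete. □

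# 4. The unitary case

Here $m\geqslant10$ is a multiple of $q+1$ and $d=2m$. Let $V$ be a $d$-dimensional space over $\mathbb F_{q^2}$ with a nondegenerate hermitian form $h$. Let $\mu$ be the group of $(q+1)$-th roots of unity. We work in $\mathrm{SU}(V)$, with subgroups containing its centre $\mu$.

## 4.1. Symplectic subgroups

A nondegenerate alternating form $\beta$ on a unitary space determines a semilinear map $J$ by $\beta(u,w)=h(u,Jw)$. Call $\beta$ *adapted* if $J^2$ is a scalar. The unitary isometries of an adapted form make up a symplectic group over $\mathbb F_q$, which we denote by $\mathrm{Sp}(\beta)$. The multiplier of a unitary similarity of $\beta$ lies in $\mu$. The groups of such similarities in $\mathrm{SU}(V)$ are the members of symplectic type in Aschbacher's class $\mathcal C_5$ [KL90, §4.5].

Write $V$ as an orthogonal sum of $m$ planes. Give each plane the determinant form in an orthonormal basis; for this form $J^2=-1$. Let $V_1$ be the first plane and $V_2$ the sum of the others, with the resulting forms $\beta_1$ and $\beta_2$. Put
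$$R=\mathrm{Sp}(\beta_1)\times\mathrm{Sp}(\beta_2)\cong\mathrm{Sp}_2(q)\times\mathrm{Sp}_{d-2}(q),$$
and note that $\mathrm{Sp}(\beta_1)=\mathrm{SU}(V_1)$.

The $R$-modules $V_1$ and $V_2$ are absolutely irreducible and not isomorphic. So every nondegenerate $R$-invariant bilinear form is a multiple of some $\beta^x=x\beta_1\oplus\beta_2$. For this form, $J^2$ is $-x^{q+1}$ on $V_1$ and $-1$ on $V_2$. Hence $\beta^x$ is adapted exactly when $x\in\mu$.

For $x\in\mu$, let $M_x$ be the group of similarities of $\beta^x$ in $\mathrm{SU}(V)$. These $q+1$ groups are distinct, by Schur's lemma. Let $N$ be the stabilizer of $V_1$ in $\mathrm{SU}(V)$, and let $A$ be the group of unitary similarities of $\beta_2$. Define
$$H=\{(g_1,g_2)\in N: g_2\in A\}.$$

**4.1.1. Lemma.** *$H$ is a maximal subgroup of $N$ and of every $M_x$.*

*Proof.* Every $y\in\mu$ is the multiplier of some $g_2\in A$, as one sees plane by plane. For such an element $\det g_2=y^{m-1}=y^{-1}$. Therefore $A\,\mathrm{SU}(V_2)=\mathrm{GU}(V_2)$ and $A\cap\mathrm{SU}(V_2)=\mathrm{Sp}(\beta_2)$. The latter is maximal in $\mathrm{SU}(V_2)$ [KL90, Table 3.5.B], so $A$ is maximal in $\mathrm{GU}(V_2)$. Since $N$ projects onto $\mathrm{GU}(V_2)$, the group $H$ is maximal in $N$.

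If $(g_1,g_2)\in H$ and $g_2$ has multiplier $y$, then $\det g_1=y$. So $g_1$ multiplies $\beta_1$ by $y$ as well. Hence $H\leqslant M_x$ for every $x\in\mu$, and $M_x=H\,\mathrm{Sp}(\beta^x)$. Finally $H\cap\mathrm{Sp}(\beta^x)=R$ is the stabilizer of a nondegenerate plane, which is maximal in $\mathrm{Sp}_d(q)$ [KL90, Table 3.5.C]. □

## 4.2. Proof of Theorem B

Let $K$ be a maximal subgroup of $\mathrm{SU}(V)$ containing $H$. By Aschbacher's theorem [KL90, Theorem 1.2.1], it lies in one of the classes $\mathcal C_1,\dots,\mathcal C_7,\mathcal S$. We have
$$|K/\mu|\geqslant|R|>q^{(m-1)(2m-1)}.$$
Also, $\mathrm{Sp}_{d-2}(q)$ has no proper subgroup of index at most $d+2$ [KL90, Table 5.2.A].

Modulo $\mu$, the members of $\mathcal C_3,\mathcal C_4,\mathcal C_6,\mathcal C_7$ and the unitary members of $\mathcal C_5$ have order at most $2d\,q^{d^2/3}$ [KL90, Chapter 4]. The members of $\mathcal S$ have order less than $q^{6d}$, or socle $\mathrm A_{d+1}$ or $\mathrm A_{d+2}$ [Lie85, Theorem 4.1]. As $m\geqslant10$, none of these contains $H$.

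If $K\in\mathcal C_2$, then $\mathrm{Sp}(\beta_2)$ fixes every summand of the decomposition. This is impossible, since it is irreducible on $V_2$ and $d-2>d/2$. If $K\in\mathcal C_1$, then $K=N$.

In the remaining cases $K$ preserves a nondegenerate bilinear form up to scalars. This form is symmetric with $q$ odd, or it is adapted. The group $R$ is generated by unipotent elements, so it preserves the form exactly. The form is thus a multiple of some $\beta^x$ with $x\in\mu$, and $K=M_x$.

The groups $N$ and $M_x$ are pairwise incomparable, so they are exactly the maximal overgroups of $H$. By 4.1.1, $[H/\mu\div\mathrm{PSU}(V)]=\mathcal M_{q+2}$. □

# 5. Twisted wreath products

## 5.1. Invariant subgroups

The description of invariant subgroups by extensions of a homomorphism is known; see [Bad93, BL97, Asc08]. We prove the form that we need. A nonabelian simple group is identified with its group of inner automorphisms.

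**5.1.1. Proposition.** *Let $R<T$ be finite nonabelian simple groups, with $R$ maximal in $T$ and $\mathrm{Aut}\,T=T\,N_{\mathrm{Aut}\,T}(R)$. Suppose that $R$ is also a subgroup of a finite group $H$, and that*

(a) *$N_H(R)=R$;*

(b) *no nontrivial subgroup of $H$ normalized by $R$ meets $R$ trivially.*

*Let $e$ be the number of homomorphisms $T\to H$ that are the identity on $R$. Then $[H\div G]=\mathcal M_{e+1}$ for some finite group $G$.*

*Proof.* Let $B$ be the group of functions $f:H\to T$ such that $f(ux)=uf(x)u^{-1}$ for all $u\in R$ and $x\in H$. Let $H$ act by $(h\cdot f)(x)=f(xh)$, and put $G=B\rtimes H$. Then $[H\div G]$ is the lattice of $H$-invariant subgroups of $B$.

Let $Y\neq1$ be such a subgroup. The group $J=\{f(x):f\in Y\}$ is independent of $x$, nontrivial, and normalized by $R$. So $J=R$ or $J=T$.

Let $A$ be the stabilizer in $H$ of the kernel of evaluation at $1$ on $Y$. Evaluations at $x$ and $y$ have the same kernel exactly when $Ax=Ay$. For $a\in A$ there is a unique $\alpha(a)\in\mathrm{Aut}\,J$ such that $f(a)=\alpha(a)(f(1))$ for all $f\in Y$. By invariance,
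$$f(ax)=\alpha(a)(f(x))\qquad(a\in A,\ x\in H).\tag{5.1.A}$$
Thus $R\leqslant A$, and $\alpha$ is a homomorphism extending the conjugation action of $R$.

Epimorphisms onto a nonabelian simple group with distinct kernels are jointly surjective. So $Y$ consists of all functions $H\to J$ satisfying (5.1.A). Conversely, every such triple $(J,A,\alpha)$ defines an invariant subgroup, from which the triple is recovered.

By (b), $\alpha$ is injective. If $J=R$, then $R$ is normal in $A$, so $A=R$ by (a). This gives one subgroup $B_R$.

If $J=T$, then $\alpha(A)\cap T$ is $R$ or $T$. In the first case $A=R$ again, and $Y=B$. In the second case $\alpha(A)=T\,N_{\alpha(A)}(R)=T$, by (a). These triples correspond, through $\alpha^{-1}$, to the $e$ homomorphisms of the statement.

The resulting $e$ subgroups have the same order and are proper in $B$. Each contains functions with values outside $R$, and none contains a nontrivial function supported on $R$. So these subgroups and $B_R$ are pairwise incomparable. □

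## 5.2. The exterior square

Let $q=2^a$ with $a\geqslant1$. Choose an odd integer $m\geqslant25$ such that $q+1$ divides $2m-1$, and put $d=m(2m-1)$. Then
$$q+1\mid d,\qquad\gcd(2m,q+1)=1,\qquad 2^{m-1}-1>d^2.$$

Let $W$ be the unitary space of dimension $2m$ over $\mathbb F_{q^2}$ with hyperbolic basis $e_1,f_1,\dots,e_m,f_m$. Let $\varphi$ be the automorphism of $T=\mathrm{SU}(W)$ that squares matrix entries, and put $\gamma=\varphi^a$ and $R=C_T(\gamma)=\mathrm{Sp}_{2m}(q)$.

Both $T$ and $R$ are simple with trivial Schur multiplier. The automorphism $\varphi$ normalizes $R$ and generates the outer automorphism groups of both. Moreover, $R$ is maximal in $T$ [KL90, Proposition 4.5.6, Table 3.5.B]. So the hypotheses of 5.1.1 on the pair $R<T$ hold.

The module $V=\Lambda^2W$ is an absolutely irreducible unitary $T$-module of dimension $d$. The vector $v=\sum e_i\wedge f_i$ is fixed by $R$, and it is nonsingular because $m$ is odd. Thus
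$$V=\langle v\rangle\perp V',$$
where $V'$ is the absolutely irreducible $R$-module whose highest weight is the second fundamental weight. We use the following facts [KL90, §5.4, especially Proposition 5.4.11].

- A nontrivial irreducible $R$-module in characteristic 2 has dimension at least $2m$.
- The twist of $V'$ by $\varphi^i$ is isomorphic to $V'$ exactly when $a\mid i$.
- The nontrivial irreducible $T$-modules over $\overline{\mathbb F}_2$ of dimension at most $d$ are the twists of $W$ and $V$ by powers of $\varphi$.
- The twist of $V$ by $\gamma$ is $V^*$, which is not isomorphic to $V$.

Put $H=\mathrm{PSU}(V)$, and regard $R<T$ as subgroups of $H$. As before, $\mu$ is the group of $(q+1)$-th roots of unity.

**5.2.1. Lemma.** *$N_H(R)=R$.*

*Proof.* Let $g\in\mathrm{SU}(V)$ normalize $R$ modulo scalars. It normalizes $R=(R\mu)'$, and the induced automorphism preserves the isomorphism type of $V'$. That automorphism is therefore inner, and we may assume that $g$ centralizes $R$. Then $g$ acts on $\langle v\rangle$ and $V'$ by scalars $x,y\in\mu$. Now $1=\det g=xy^{d-1}=xy^{-1}$, so $g$ is a scalar. □

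**5.2.2. Lemma.** *No nontrivial subgroup of $H$ normalized by $R$ meets $R$ trivially.*

*Proof.* Let $X$ be a minimal counterexample. It is characteristically simple, and $R$ acts faithfully on it by 5.2.1.

We need two estimates. First, $R$ contains $2^{m-1}\rtimes\mathrm{GL}_{m-1}(2)$, which is transitive on the nontrivial characters of its normal subgroup $2^{m-1}$. So every faithful representation of $R$ in odd characteristic has degree at least $2^{m-1}-1>d^2$. The same bound follows for faithful permutation representations. Secondly, $H\leqslant\mathrm{GL}_{d^2}(\overline{\mathbb F}_2)$, so elementary abelian subgroups of $H$ of odd order have rank at most $d^2$.

These estimates show that $X$ is not abelian of odd order.

If $X$ is a 2-group, lift it to a 2-subgroup of $\mathrm{SU}(V)$. Its fixed space is proper, nonzero and $R$-invariant, so it is $\langle v\rangle$ or $V'$. The orthogonal complement is then a nonzero $X$-submodule without nonzero fixed vectors, which is absurd.

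Hence $X$ is a product of nonabelian simple groups. By the second estimate there are at most $d^2$ factors, and by the first $R$ normalizes each. So $X$ is simple. By the Schreier conjecture, $R$ induces inner automorphisms on $X$. These form an $R$-invariant subgroup of $X$, so $X\cong R$ by minimality. Consequently $XR=X\times C$ with $C\cong R$, and $R$ is a diagonal subgroup.

This direct product lifts to $\mathrm{SU}(V)$. Over $\overline{\mathbb F}_2$, its composition factors on $V$ are tensor products of irreducible modules for $X$ and $C$. As $(2m)^2>d$, one of $X$ and $C$ acts trivially on each factor. But each of $X$ and $C$ acts nontrivially on some factor. So $R$ has at least two nontrivial composition factors on $V$, whereas it has only $V'$. □

**5.2.3. Lemma.** *Exactly $2(q+1)$ homomorphisms $T\to H$ are the identity on $R$.*

*Proof.* Such a homomorphism lifts uniquely to $\psi:T\to\mathrm{SU}(V)$, and $\psi$ is the identity on $R$. Over $\overline{\mathbb F}_2$ it has a composition factor of dimension $d-1$ or $d$. It therefore affords a twist of $V$ by some $\varphi^i$, and restriction to $R$ shows that $a\mid i$.

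So $\psi$ is equivalent to exactly one of the inclusion $\psi_0$ and $\psi_1=\psi_0\circ\gamma$. Both of these map $T$ into $\mathrm{SU}(V)$ and are the identity on $R$.

Write $\psi(t)=g\psi_j(t)g^{-1}$ with $g\in\mathrm{GL}(V)$. Then $g$ centralizes $R$. After scaling, $g$ is the identity on $V'$ and a scalar $x\in\mathbb F_{q^2}^\times$ on $\langle v\rangle$. By Schur's lemma, distinct $x$ give distinct homomorphisms.

The hermitian form preserved by $\psi_j(T)$ is unique up to scalars. Hence $g\psi_j(T)g^{-1}$ is unitary exactly when $g$ is a similarity, that is, when $x\in\mu$. There are thus $q+1$ homomorphisms for each of $j=0,1$. □

## 5.3. Proof of Theorem C

Take $a=b-1$. By 5.1.1 and 5.2.1–5.2.3, the group $H=\mathrm{PSU}_d(q)$ is second maximal in a finite group $G$, with
$$r=2(q+1)+1=2^b+3.$$

Now let $b\geqslant5$ be odd. The number $r-1=2(2^{b-1}+1)$ is not a prime power. It is even, whereas $(q^t+1)/(q+1)$ is odd for every prime power $q$ and odd $t$. The number $r-2=2^b+1$ is divisible by 3, and it is not a power of 3 because $b>3$. So $r$ has none of the forms (1.A). □
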